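\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Echo Chains in Closed Form]{Echo Chains in Closed Form: A Short Proof of
  the Linear Gevrey 3 Threshold in Landau Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Zillinger's theorem on the Vlasov-Poisson equations
  linearized around the wave $\epsilon\cos(x-tv)\psi(v)$. The theorem asserts
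  stability in Gevrey 3, norm inflation, and Sobolev blow-up with a decaying
  force field. After an initial time layer the Volterra equation for the
  density is triangular, and the product rule collapses a chain of $N$ echoes
  to a multiple of $g\mapsto\p_v^N(\psi^Ng)$. The argument needs no sign
  condition on $\hat\psi$ and determines the constant in the growth rate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

We study plasma echoes for the Vlasov-Poisson equations on $\T\times\R$, where
$\T=\R/2\pi\Z$:
\begin{align}
  \label{eq:VP}
  \p_tf+v\p_xf+F\p_vf=0,\qquad
  \hat F(k)=ik\hat W(k)\hat\rho(k),\qquad \rho=\int f\,dv.
\end{align}
Here $\hat F(0)=0$ and $|\hat W(k)|=k^{-2}$ for $k\neq0$. The phases of
$\hat W$ are arbitrary, so both Coulomb and gravitational interaction are
included.

Near a stable homogeneous state, small and very regular perturbations are
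Landau damped: the force decays, and the perturbation converges in coordinates
that follow free transport. This was proved by Mouhot and Villani \cite{MV},
revisited in \cite{BMM,GNR}, and extended to the endpoint class Gevrey 3 in
\cite{IPWW}. The obstacle in lower regularity is a chain of echoes, in which
each spatial mode excites the next lower one. Bedrossian \cite{B} constructed
such chains for the nonlinear equations.

Zillinger \cite{Z} showed that chains of every length already occur in the
linearization around the self-similar solution
\begin{align*}
  f_*(t,x,v)=f_0(v)+\epsilon\cos(x-tv)\psi(v)
\end{align*}
with $f_0\equiv0$ and $\hat\psi$ compactly supported. In coordinates following
free transport his problem reads
\begin{align}
  \label{eq:LVP}
  \tag{LVP}
  \begin{split}
    &\p_th+F(t,x+tv)\,(\p_v-t\p_x)\big(\epsilon\cos(x)\psi(v)\big)=0,
    \qquad t>0,\\
    &\hat F=ik\hat W\hat\rho,\qquad \rho(t,x)=\int h(t,x-tv,v)\,dv,
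    \qquad h(0)=h_0.
  \end{split}
\end{align}
The purpose of this article is a simpler proof of his main result
\cite[Theorem 1.1]{Z}.

\subsubsection*{Main Results}

We use the Fourier transforms
\begin{align*}
  \hat g(\eta)=\int g\,e^{-i\eta v}dv,\qquad
  \tilde h(k,\eta)=\frac1{2\pi}\iint h\,e^{-ikx-i\eta v}dx\,dv,
\end{align*}
and write $\|\cdot\|$ for the norm of $L^2(\Z\times\R)$. Then
$\|h\|_{L^2}=\|\tilde h\|$, and we set
\begin{align*}
  \|h\|_{H^s}=\|\langle k,\eta\rangle^s\tilde h\|,\qquad
  \|h\|_{\G_{3,c}}^2=\sum_k\int|\tilde h|^2e^{c|\eta|^{1/3}}d\eta,\qquad
  \G_3=\bigcup_{c>0}\G_{3,c}.
\end{align*}
The force that $h_0$ generates under free transport is denoted by $F^0$, so
that $\hat F^0(t,k)=ik\hat W(k)\tilde h_0(k,kt)$.

\begin{thm}
  \label{thm:main}
  Let $\epsilon>0$, $0<\delta<0.1$ and $0\neq\psi\in\mathcal S(\R)$ with
  $\supp\hat\psi\subset(-\delta,\delta)$. Put
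  \begin{align*}
    a=\pi\epsilon\|\psi\|_{L^\infty},\qquad
    A=\tfrac\epsilon2\|\hat\psi\|_{L^1}.
  \end{align*}
  For every smooth integrable $f_0$ the function $f_*$ solves \eqref{eq:VP}
  for $t>\delta$. The problem \eqref{eq:LVP} has a unique global solution for
  every $h_0\in L^2$, and the following statements hold.
  \begin{enumerate}[label=(\roman*)]
  \item \emph{Stability and damping.} Let $b>0$ and $c>b+6A^{1/3}$. There is a
    constant $C$ such that for all $h_0\in\G_{3,c}$ and all $t\geq0$
    \begin{align*}
      \|h(t)\|_{\G_{3,b}}^2+e^{bt^{1/3}}\|F(t)-F^0(t)\|_{L^2}^2
      &\leq C\|h_0\|_{\G_{3,c}}^2,\\
      \int_0^\infty e^{bt^{1/3}}\|F(t)\|_{L^2}^2\,dt
      &\leq C\|h_0\|_{\G_{3,c}}^2.
    \end{align*}
    Moreover, $h(t)$ converges in $\G_{3,b}$ as $t\to\infty$. If also
    $h_0\in L^1$, then $F(t)\to0$ in $L^2$.
  \item \emph{Norm inflation.} Let $\eta_0$ be sufficiently large and
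    $k_0=\lfloor(a\eta_0)^{1/3}\rfloor$. There is $h_0\in\G_3$ with
    $\|h_0\|_{L^2}=1$ and Fourier support in
    $\{k_0\}\times(\eta_0-\frac12,\eta_0+\frac12)$ whose solution is stationary
    for $t\geq T':=\eta_0+\frac12+\delta k_0$ and satisfies
    \begin{align*}
      \log\|h(T')\|_{L^2}=3\sqrt[3]{a\eta_0}+O(\log\eta_0).
    \end{align*}
    In particular, with $c_1=26a$ and $c_2=28a$,
    \begin{align*}
      \exp(\sqrt[3]{c_1\eta_0})\leq\|h(T')\|_{L^2}\leq\exp(\sqrt[3]{c_2\eta_0}).
    \end{align*}
  \item \emph{Blow-up.} For every $s\in\R$ there is $h_0$, lying in $\G_{3,c}$
    for all $0<c<6a^{1/3}$, such that $h(t)$ converges in $H^s$ to a limit
    $h_\infty$, while for every $s'>s$
    \begin{align*}
      h_\infty\notin H^{s'},\qquad\lim_{t\to\infty}\|h(t)\|_{H^{s'}}=\infty.
    \end{align*}
    If $s\geq0$, then nevertheless $F(t)\to0$ in $L^2$.
  \end{enumerate}
\end{thm}

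The stability bound of \cite{Z} is the case $b=1$ of (i). The condition
$h_0\in L^1$ enters only the last sentence of (i), which is false without some
extra hypothesis (see the end of Section \ref{sec:stability}). Two features go
beyond \cite{Z}. First, we do not assume $\hat\psi\geq0$. Second, the constants
are explicit. If $\hat\psi\geq0$, then $a=A$, and (i) and (iii) show that
$c=6a^{1/3}$ is the threshold between stability and blow-up.

The proof in \cite{Z} follows Fourier supports through alternating intervals
of resonance and rest, and bounds an iterated integral from below by
positivity. Stability is then obtained by cutting the data into frequency
boxes. We replace these steps by two identities. The first says that for
$t>\delta$, and for arbitrary data, the density in mode $k\geq1$ is driven only
by the density in mode $k+1$. Stability then follows from a single weighted
inequality. The second is the product rule
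\begin{align}
  \label{eq:product}
  \psi^{l-1}\Big(\psi'g+\frac1l\psi g'\Big)=\frac1l(\psi^lg)'.
\end{align}
Up to a constant, the bracket is the echo that mode $l$ with profile $g$
leaves in mode $l-1$. Hence the whole chain telescopes. We have not found this
use of \eqref{eq:product} in the literature.

The other ingredients are known. Passing to a Volterra equation for the
density is standard \cite{MV,BMM,GNR}. Weights built from the growth factors of
the individual resonances appear in \cite{BM,B}. The setting, the use of
compact Fourier support to separate echoes, and the superposition of chains at
separated frequencies are due to \cite{Z}; see \cite{DZ} for the fluid
analogue. Recently Luo \cite{L} obtained Sobolev blow-up with a decaying force
for the nonlinear equations at small amplitude, using packets concentrated in
$v$, as we also do. Zhao and Zi \cite{ZZ} treated echo growth under weak
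collisions. No result of these papers is used below.

The argument is divided into four parts.
\begin{itemize}
\item Section \ref{sec:density} reduces \eqref{eq:LVP} to the density equation
  and shows that it is triangular.
\item Section \ref{sec:chains} computes an echo chain exactly.
\item Section \ref{sec:blowup} deduces (ii) and (iii).
\item Section \ref{sec:stability} proves (i).
\end{itemize}
Constants $C$ may depend on $\epsilon,\delta,\psi$ and on fixed exponents and
weights. They never depend on $h_0$, $t$, $\eta_0$ or the parameter $L$ of
Section \ref{sec:blowup}.

\section{Self-similar States and the Density Equation}
\label{sec:density}

The function $f_*$ solves the free transport equation, and its density is
\begin{align*}
  \int f_0\,dv+\frac\epsilon2\big(e^{ix}\hat\psi(t)+e^{-ix}\hat\psi(-t)\big).
\end{align*}
For $t>\delta$ this is constant in $x$, so the force vanishes and $f_*$ solves
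\eqref{eq:VP}.

We turn to \eqref{eq:LVP}. We have $\hat\rho(t,k)=\tilde h(t,k,kt)$, and
$\p_v-t\p_x$ commutes with multiplication by $F(t,x+tv)$. The Fourier transform
of the equation is therefore
\begin{align}
  \label{eq:fourier}
  \p_t\tilde h(t,k,\eta)=\frac\epsilon2(\eta-kt)\sum_{l=k\pm1}
  l\hat W(l)\,\hat\psi(\eta-lt)\,\tilde h(t,l,lt).
\end{align}
Terms with $l=0$ are always omitted. A frequency in
$Q=\{(k,\eta):k\eta>0\}$ contributes to the density at exactly one time,
\begin{align*}
  \tau=\tau(k,\eta)=\eta/k\in(0,|\eta|].
\end{align*}
We take its value at that time as the unknown:
\begin{align*}
  r(k,\eta)=\tilde h(\eta/k,k,\eta)\ \text{ on }Q,\qquad
  r=0\ \text{ outside }Q.
\end{align*}
Thus $\hat F(t,k)=ik\hat W(k)r(k,kt)$. Integrating \eqref{eq:fourier} in time
and substituting $\sigma=lt$ gives
\begin{align}
  \label{eq:duhamel}
  \tilde h(t)=\tilde h_0+K_tr,
\end{align}
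where
\begin{align*}
  (K_tr)(k,\eta)=\frac\epsilon2\sum_{l=k\pm1}\sgn(l)\hat W(l)
  \int_{0<\sigma/l<t}\Big(\eta-\frac kl\sigma\Big)\hat\psi(\eta-\sigma)\,
  r(l,\sigma)\,d\sigma.
\end{align*}
Setting $t=\eta/k$ we obtain the closed equation
\begin{align}
  \label{eq:volterra}
  r(k,\eta)=\tilde h_0(k,\eta)+(K_{\eta/k}r)(k,\eta),\qquad(k,\eta)\in Q.
\end{align}
By a \emph{solution} of \eqref{eq:LVP} we mean a function of the form
\eqref{eq:duhamel}, where $r$ satisfies \eqref{eq:volterra} and
$1_{\tau<T}\,r\in L^2$ for all $T<\infty$. As $K_tr$ is continuous in
$(t,\eta)$, this makes sense for any $h_0\in L^2$. The difference $F-F^0$ is
defined at every time, and so is $F$ if $h_0\in L^1$.

Wherever the integrand of $K_tr$ is nonzero we have $|\eta-\sigma|<\delta$,
and hence
\begin{align}
  \label{eq:kernel}
  \Big|\eta-\frac kl\sigma\Big|\leq\delta+\frac\sigma l.
\end{align}
We call a weight $\omega>0$ \emph{moderate} if
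$\omega(k,\eta)\leq C\omega(l,\sigma)$ whenever $|k-l|\leq1$ and
$|\eta-\sigma|\leq1$. The weights $\langle k,\eta\rangle^s$ and
$e^{b|\eta|^{1/3}}$ are moderate.

\begin{lem}[Finite Times]
  \label{lem:finite}
  For every $h_0\in L^2$ there is a unique solution. If $\omega\geq1$ is
  moderate and $T<\infty$, then
  $\|\omega1_{\tau<T}\,r\|\leq C_T\|\omega\tilde h_0\|$.
\end{lem}

\begin{proof}
  In \eqref{eq:volterra} write $t=\eta/k$ and $t'=\sigma/l<t$. For
  $\lambda>0$,
  \begin{align*}
    \Big|\hat W(l)\Big(\eta-\frac kl\sigma\Big)\Big|e^{-\lambda(t-t')}
    =\frac{|k|}{l^2}(t-t')e^{-\lambda(t-t')}\leq\frac2\lambda.
  \end{align*}
  By Young's inequality, the integral operator in \eqref{eq:volterra} has norm
  at most $C/\lambda$ with respect to
  $\|\omega e^{-\lambda\tau}1_{\tau<T}\,r\|$. For large $\lambda$ it is a
  contraction.
\end{proof}

\begin{lem}[Control by the Density]
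  \label{lem:control}
  Let $\omega$ be moderate. For $0\leq t_1\leq t_2$ and $t\geq0$,
  \begin{align}
    \label{eq:increment}
    \|\omega(\tilde h(t_2)-\tilde h(t_1))\|
    &\leq C\|\omega(1+\tau)1_{t_1\leq\tau\leq t_2}\,r\|,\\
    \label{eq:force}
    \|F(t)-F^0(t)\|_{L^2}&\leq C\|(1+\tau)1_{|\eta|\geq t-\delta}\,r\|.
  \end{align}
  In particular, if $\omega\tilde h_0$ and $\omega\langle\eta\rangle r$ are in
  $L^2$, then $\omega\tilde h(t)$ converges in $L^2$ as $t\to\infty$, and
  \begin{align*}
    \sup_t\|\omega\tilde h(t)\|
    \leq\|\omega\tilde h_0\|+C\|\omega\langle\eta\rangle r\|.
  \end{align*}
  If $h_0\in L^1$ and $\langle\eta\rangle r\in L^2$, then $F(t)\to0$ in $L^2$.
\end{lem}

\begin{proof}
  By \eqref{eq:duhamel} and \eqref{eq:kernel},
  \begin{align*}
    |\tilde h(t_2)-\tilde h(t_1)|(k,\eta)\leq\frac\epsilon2\sum_{l=k\pm1}
    \int|\hat\psi(\eta-\sigma)|\,
    \big((1+\tau)1_{t_1\leq\tau\leq t_2}|r|\big)(l,\sigma)\,d\sigma.
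  \end{align*}
  Young's inequality gives \eqref{eq:increment}. Next take $t_1=0$, $t_2=t$ and
  $\eta=kt$ with $k\neq0$. Only $|\sigma|\geq t-\delta$ contributes, so the
  Cauchy-Schwarz inequality in $\sigma$ and summation in $k$ give
  \eqref{eq:force}.

  Since $\tau\leq|\eta|$, the bound and the convergence of $\omega\tilde h(t)$
  follow from \eqref{eq:increment}. Finally, if $h_0\in L^1$, then
  \begin{align*}
    \|F^0(t)\|_{L^2}^2=2\pi\sum_{k\neq0}k^{-2}|\tilde h_0(k,kt)|^2\to0
  \end{align*}
  by the Riemann-Lebesgue lemma and dominated convergence. Together with
  \eqref{eq:force} this proves the last claim.
\end{proof}

For $l\geq1$ we define the \emph{echo operator}
\begin{align*}
  (E_lu)(\eta)=\frac\epsilon2\hat W(l)\int_\R
  \Big(\eta-\sigma+\frac\sigma l\Big)\hat\psi(\eta-\sigma)\,u(\sigma)\,d\sigma.
\end{align*}

\begin{lem}[Triangular Structure]
  \label{lem:triangular}
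  At points with $k\geq1$ and $\eta/k>\delta$, equation \eqref{eq:volterra}
  reads
  \begin{align}
    \label{eq:triangular}
    r(k,\cdot)=\tilde h_0(k,\cdot)+E_{k+1}\,r(k+1,\cdot).
  \end{align}
  The last term involves only frequencies with $0<\sigma/(k+1)<\eta/k$.
\end{lem}

\begin{proof}
  Let $t=\eta/k>\delta$ and $|\eta-\sigma|<\delta$. Then $\sigma>0$, and for
  $l\geq1$ the condition $\sigma/l<t$ means $\sigma-\eta<(l-k)t$. This always
  holds for $l=k+1$ and never holds for $l=k-1$. For $l=k+1$ we also have
  $\eta-k\sigma/l=\eta-\sigma+\sigma/l$.
\end{proof}

\section{Echo Chains in Closed Form}
\label{sec:chains}

Let $D=-i\p_v$. Since $\hat\psi*\hat g=2\pi\widehat{\psi g}$, the relation
$\hat g_{l-1}=E_l\hat g_l$ is equivalent to
\begin{align}
  \label{eq:echo}
  g_{l-1}=\pi\epsilon\hat W(l)\Big((D\psi)\,g_l+\frac1l\psi\,Dg_l\Big).
\end{align}

\begin{prop}[The Full Chain]
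  \label{prop:chain}
  Let $N\geq1$ and $h_0=e^{iNx}g(v)$, where $g\in\mathcal S(\R)$ and $\hat g$
  is supported in a compact interval $J\subset(2\delta N,\infty)$. Define
  $g_N=g$ and $g_{N-1},\dots,g_0$ by \eqref{eq:echo}. Then
  \begin{align*}
    r(k,\cdot)=\hat g_k\ \text{ for }1\leq k\leq N,\qquad
    r(k,\cdot)=0\ \text{ otherwise}.
  \end{align*}
  The solution is stationary for $t\geq\max J+\delta N$, and from then on its
  $x$-average is
  \begin{align}
    \label{eq:closed}
    g_0=\frac{(\pi\epsilon)^N}{N!}\Big(\prod_{l=1}^N\hat W(l)\Big)\,
    D^N(\psi^Ng).
  \end{align}
\end{prop}

\begin{proof}
  The function $\hat g_k$ is supported within distance $(N-k)\delta$ of $J$.
  Hence the proposed $r$ is supported where $\delta<\tau<\max J+\delta N$. At
  points with $k<0$ or $\tau\leq\delta$, all terms of \eqref{eq:volterra}
  vanish. At the other points \eqref{eq:volterra} is \eqref{eq:triangular},
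  which holds by construction. By uniqueness, this $r$ is the solution.

  For $t\geq\max J+\delta N$ the function $K_tr$ no longer depends on $t$, and
  its mode $k=0$ is $E_1\hat g_1=\hat g_0$. Multiplying \eqref{eq:echo} by
  $\psi^{l-1}$ and using \eqref{eq:product}, we get
  \begin{align*}
    \psi^{l-1}g_{l-1}=\frac{\pi\epsilon\hat W(l)}{l}\,D(\psi^lg_l).
  \end{align*}
  Applying this for $l=1,\dots,N$ gives \eqref{eq:closed}.
\end{proof}

\section{Norm Inflation and Blow-up}
\label{sec:blowup}

By \eqref{eq:closed}, data at frequency $\eta_0$ that are concentrated near a
maximum of $|\psi|$ should be amplified by about $(a\eta_0)^N/(N!)^3$. For
large $\eta_0$ we therefore set
\begin{align*}
  N=\lfloor(a\eta_0)^{1/3}\rfloor,\qquad
  M=\prod_{l=1}^N\frac{a\eta_0}{l^3}.
\end{align*}
Stirling's formula gives
\begin{align}
  \label{eq:stirling}
  \log M=3\sqrt[3]{a\eta_0}+O(\log\eta_0).
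\end{align}
Fix $v_0$ with $|\psi(v_0)|=\|\psi\|_{L^\infty}$. Fix also $\chi$ with
$\hat\chi\in C_c^\infty(-\frac12,\frac12)$, $\|\hat\chi\|_{L^2}=1$ and
$\chi(0)\neq0$. For a frequency width $L\in[1,N]$ let
\begin{align}
  \label{eq:packet}
  h_0=e^{iNx}g(v),\qquad g(v)=\sqrt L\,e^{i\eta_0v}\chi(L(v-v_0)).
\end{align}
Then $\|h_0\|_{L^2}=1$ and $\|h_0\|_{L^1}\leq C$. For large $\eta_0$,
Proposition \ref{prop:chain} applies with $J=[\eta_0-L/2,\eta_0+L/2]$. We
denote the final state by $h_\infty$. By \eqref{eq:duhamel}, both $r$ and
$\tilde h(t)$ are supported in
\begin{align}
  \label{eq:box}
  \{0\leq k\leq N+1,\ |\eta-\eta_0|\leq N\}.
\end{align}

\begin{prop}[Size of a Chain]
  \label{prop:size}
  For sufficiently large $\eta_0$ and all $L\in[1,N]$, the solution with data
  \eqref{eq:packet} satisfies
  \begin{align*}
    \|\langle\eta\rangle r\|\leq CM,\qquad
    \|h_\infty\|_{L^2}\geq C^{-1}\sqrt{L/N}\,M.
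  \end{align*}
\end{prop}

\begin{proof}
  Since $N^2/\eta_0\to0$, we have $(1\pm CN/\eta_0)^N\to1$ as
  $\eta_0\to\infty$. We use this in both bounds.

  By \eqref{eq:echo} and \eqref{eq:box},
  \begin{align*}
    \|g_{l-1}\|_{L^2}
    &\leq\frac{\pi\epsilon}{l^3}
    \big(l\|\psi'\|_{L^\infty}+(\eta_0+N)\|\psi\|_{L^\infty}\big)\|g_l\|_{L^2}\\
    &\leq\frac{a(\eta_0+CN)}{l^3}\|g_l\|_{L^2}.
  \end{align*}
  Hence $\|g_k\|_{L^2}\leq CM\prod_{l=1}^kl^3/(a\eta_0)$, and every factor in
  this product is at most one. Thus $\|g_1\|_{L^2}\leq CM/\eta_0$ and
  $\|g_k\|_{L^2}\leq CM/\eta_0^2$ for $2\leq k\leq N$. Summing gives
  $\|r\|\leq CM/\eta_0$, which proves the first bound.

  For $|v-v_0|\leq1/N$ we have $|\psi(v)|\geq(1-C/N)\|\psi\|_{L^\infty}$, and
  so $|\psi(v)|^N\geq C^{-1}\|\psi\|_{L^\infty}^N$. As $\chi(0)\neq0$ and
  $L\leq N$, it follows that
  \begin{align*}
    \|\psi^Ng\|_{L^2}^2
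    \geq C^{-1}\|\psi\|_{L^\infty}^{2N}\int_{|y|\leq L/N}|\chi(y)|^2dy
    \geq C^{-1}\|\psi\|_{L^\infty}^{2N}\,\frac LN.
  \end{align*}
  The Fourier transform of $\psi^Ng$ is supported in $\eta\geq\eta_0-N$.
  Therefore \eqref{eq:closed} yields
  \begin{align*}
    \|h_\infty\|_{L^2}\geq\|g_0\|_{L^2}
    \geq\frac{(\pi\epsilon)^N(\eta_0-N)^N}{(N!)^3}\|\psi^Ng\|_{L^2}
    \geq C^{-1}\sqrt{L/N}\,M.
    &\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
  Take $L=1$ in \eqref{eq:packet}, so that $h_0$ has the required support with
  $k_0=N$. By Proposition \ref{prop:chain} the solution is stationary for
  $t\geq T'$. Proposition \ref{prop:size} and Lemma \ref{lem:control} give
  \begin{align*}
    C^{-1}N^{-1/2}M\leq\|h(T')\|_{L^2}\leq1+CM,
  \end{align*}
  and we conclude by \eqref{eq:stirling}.
\end{proof}

For blow-up we take $L=N$, so that the two bounds of Proposition
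\ref{prop:size} match.

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
  For $j\geq j_0$ let $h_j$ be the solution with data \eqref{eq:packet}, where
  $\eta_0=2^j$ and $L=N$. Denote the associated quantities by $r_j$ and $M_j$.
  If $j_0$ is large, the sets \eqref{eq:box} are pairwise disjoint, and
  $\langle k,\eta\rangle$ is comparable to $2^j$ on the $j$-th one. Let
  \begin{align*}
    h_0=\sum_{j\geq j_0}\alpha_jh_j(0),\qquad
    \alpha_j=\frac{1}{j\,2^{js}M_j}.
  \end{align*}
  We have $\|h_j(0)\|_{\G_{3,c}}\leq C\exp(\frac c2\,2^{j/3})$. By
  \eqref{eq:stirling}, the series converges in $\G_{3,c}$ for all
  $c<6a^{1/3}$, and also in $L^1$ and in $H^s$. By Lemma \ref{lem:finite} and
  \eqref{eq:increment}, $r=\sum\alpha_jr_j$ and $h(t)=\sum\alpha_jh_j(t)$.

  The upper bound of Proposition \ref{prop:size} gives
  \begin{align*}
    \|\langle k,\eta\rangle^s\langle\eta\rangle r\|^2
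    \leq C\sum_{j\geq j_0}j^{-2}<\infty.
  \end{align*}
  By Lemma \ref{lem:control}, $h(t)$ converges in $H^s$ to a limit $h_\infty$,
  and $F(t)\to0$ in $L^2$ if $s\geq0$.

  Let $s'>s$ and $n\geq j_0$. Once $h_{j_0},\dots,h_n$ have become stationary,
  the lower bound of Proposition \ref{prop:size} gives
  \begin{align*}
    \|h(t)\|_{H^{s'}}^2\geq C^{-1}\sum_{j=j_0}^nj^{-2}\,4^{j(s'-s)}.
  \end{align*}
  The same bound holds for $h_\infty$, which agrees with $h(t)$ on the
  corresponding sets \eqref{eq:box}. The right-hand side tends to infinity
  with $n$.
\end{proof}

If $\psi$ and $W$ are real, then $\operatorname{Re}h$ is a real solution with
the same behavior, since $h$ and $\bar h$ have disjoint Fourier supports.

\section{Stability in Gevrey 3}
\label{sec:stability}

By \eqref{eq:kernel}, the echo from $(l,\sigma)$ amplifies by at most
$A(\sigma+\delta l)/l^3$. The quantity $\sigma+\delta l$ does not increase along
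a chain, because $l$ drops by one while $\sigma$ moves by less than $\delta$.
We can therefore pay for all future echoes in advance with one weight.

\begin{prop}[Global Density Bound]
  \label{prop:global}
  If $\beta>0$ and $c>2\beta+6A^{1/3}$, then
  \begin{align*}
    \|e^{\beta|\eta|^{1/3}}r\|\leq C\|h_0\|_{\G_{3,c}}.
  \end{align*}
\end{prop}

\begin{proof}
  Equation \eqref{eq:volterra} does not couple $k\geq1$ with $k\leq-1$. The map
  $(k,\eta)\mapsto(-k,-\eta)$ exchanges the two halves and only reflects
  $\hat\psi$ and $\hat W$. So we may restrict to $k\geq1$ and $\eta>0$.

  Choose $\theta\in(1,2)$ with
  $\theta^{1/3}(\beta+3(\theta A)^{1/3})\leq c/2$, and define
  \begin{align*}
    \xi(k,\eta)=\min\{\eta+\delta k,\ \theta(\eta+\delta)\},\qquad
    w(k,\eta)=e^{\beta\xi^{1/3}}\prod_{j=1}^k
    \max\Big\{1,\frac{\theta A\xi}{j^3}\Big\}.
  \end{align*}
  With $y=\theta A\xi$, the product equals $(y^{n/3}/n!)^3$ for some $n\geq0$,
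  and is thus at most $e^{3y^{1/3}}$. Since
  $\eta\leq\xi\leq\theta(\eta+\delta)$, we get
  \begin{align}
    \label{eq:weight}
    e^{\beta\eta^{1/3}}\leq w(k,\eta)\leq Ce^{\frac c2\eta^{1/3}}.
  \end{align}

  Let $t_0=\delta/(\theta-1)>\delta$, and suppose that $\eta/k>t_0$, $l=k+1$
  and $|\eta-\sigma|<\delta$. Then
  $\delta k<(\theta-1)\eta<(\theta-1)(\sigma+\delta)$, so that
  \begin{align*}
    \xi(l,\sigma)=\sigma+\delta l\geq\eta+\delta k\geq\xi(k,\eta).
  \end{align*}
  The weight is increasing in $\xi$, and $w(l,\sigma)$ has one more factor than
  $w(k,\eta)$. Hence
  \begin{align*}
    w(k,\eta)\,\frac{A(\sigma+\delta l)}{l^3}\leq\frac1\theta\,w(l,\sigma).
  \end{align*}
  Inserting this and \eqref{eq:kernel} into \eqref{eq:triangular}, we find for
  $\eta/k>t_0$ that
  \begin{align*}
    |wr|(k,\eta)\leq|w\tilde h_0|(k,\eta)+\frac1\theta\int
    \frac{|\hat\psi(\eta-\sigma)|}{\|\hat\psi\|_{L^1}}\,|wr|(k+1,\sigma)\,d\sigma.
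  \end{align*}
  Let $X(T)=\|w1_{\tau<T}\,r\|$. By \eqref{eq:weight} and Lemma
  \ref{lem:finite}, $X(T)\leq C_T\|h_0\|_{\G_{3,c}}$, which we may assume to be
  finite. By Lemma \ref{lem:triangular}, the last integral involves only
  earlier resonant times. Young's inequality therefore gives, for $T>t_0$,
  \begin{align*}
    X(T)\leq X(t_0)+\|w\tilde h_0\|+\theta^{-1}X(T).
  \end{align*}
  We absorb the last term, let $T\to\infty$ and use \eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
  Let $\omega=e^{\frac b2|\eta|^{1/3}}$ and choose $\beta>b/2$ with
  $c>2\beta+6A^{1/3}$. Proposition \ref{prop:global} gives
  \begin{align*}
    \|\omega\langle\eta\rangle r\|\leq C\|h_0\|_{\G_{3,c}}.
  \end{align*}
  Lemma \ref{lem:control} now yields the bound and the convergence of $h(t)$ in
  $\G_{3,b}$, as well as $F(t)\to0$ if $h_0\in L^1$. The bound on $F-F^0$
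  follows from \eqref{eq:force}, because
  $\omega\geq C^{-1}e^{\frac b2t^{1/3}}$ for $|\eta|\geq t-\delta$. Finally,
  substituting $\eta=kt$,
  \begin{align*}
    \int_0^\infty e^{bt^{1/3}}\|F(t)\|_{L^2}^2\,dt
    =2\pi\sum_{k\neq0}\frac1{|k|^3}\int_{k\eta>0}e^{b\tau^{1/3}}|r|^2\,d\eta
    \leq2\pi\|\omega r\|^2.
    &\qedhere
  \end{align*}
\end{proof}

We close by showing that Gevrey regularity alone does not give decay of $F$
pointwise in time. If $\tilde h_0$ is supported in $\{1\}\times(1,\infty)$, then
$r=\tilde h_0$ by Lemma \ref{lem:triangular}, and so
$\|F(t)\|_{L^2}=\sqrt{2\pi}\,|\tilde h_0(1,t)|$. Let $\tilde h_0(1,\cdot)$
consist of a bump of height one and width $e^{-n}$ at each integer $n\geq2$.
Then $h_0$ belongs to every $\G_{3,c}$, but $F(t)$ does not tend to zero. For
general $h_0\in\G_{3,c}$, Landau damping must therefore be understood as in
(i): $h(t)$ converges, and $F$ decays in the time-integrated sense.

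\end{document}
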